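\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\title[Differentiability inside sets of positive measure]{Differentiability inside one-dimensional subsets of sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every measurable set of positive measure in $\R^d$, $d\ge2$, contains a compact universal differentiability set of Minkowski dimension one. This answers a question of Godefroy, who asked for such a subset of measure zero. In fact there is a single compact set $S$ of Minkowski dimension one such that, for every measurable $P$ and almost every $z\in P$, each Lipschitz function has a point of differentiability in $P\cap(z+S)$. The same holds for maps into $\R^m$ for every $m<d$, with $S$ of dimension $m$ if $m\le2$ and at most $m+\eps$ otherwise.
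\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

By Rademacher's theorem, a Lipschitz function on $\R^d$ has a point of differentiability in every set of positive Lebesgue measure. On the real line no null set has this property, as follows from the work of Zahorski \cite{Z}. In higher dimensions some do: Preiss \cite{P} found a null subset of the plane in which every real-valued Lipschitz function has a point of differentiability. Following Dor\'e and Maleva, such sets are called universal differentiability sets.

Much of the later work asks how small they can be. Dor\'e and Maleva constructed a compact null example \cite{DM1}, and then a compact example of Hausdorff dimension one, which is the least possible value \cite{DM2}. Dymond and Maleva \cite{DyM} obtained a compact example of Minkowski dimension one. For maps into $\R^m$ with $m<d$, Preiss and Speight \cite{PS} constructed null $G_\delta$ examples, of Hausdorff dimension at most $m+\eps$ for any given $\eps>0$. The restriction $m<d$ is necessary, according to the results of Alberti, Cs\"ornyei and Preiss \cite{ACP} for $d=2$ and the announcement of Cs\"ornyei and Jones \cite{CJ} for general $d$.

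\begin{definition}
A set $E\subseteq\R^d$ is \emph{$m$-universal} if every Lipschitz map $\R^d\to\R^m$ is differentiable at some point of $E$. A \emph{universal differentiability set} is a $1$-universal set.

For a bounded set $E$, let $N_r(E)$ be the least number of closed balls of radius $r$ that cover $E$. The \emph{upper} and \emph{lower Minkowski dimensions} of $E$ are the upper and lower limits of $\log N_r(E)/\log(1/r)$ as $r\to0$. If they agree, their common value is the \emph{Minkowski dimension} of $E$.
\end{definition}

All the constructions above have the whole space at their disposal, and they fill their sets with line segments or pieces of planes. They do not tell us whether the sets supplied by Rademacher's theorem contain small universal subsets. Godefroy asked the following question, recorded in \cite[Section~4]{Dy}.
\begin{quote}
\emph{Must a set of positive measure in $\R^d$, $d\ge2$, have a null subset which is a universal differentiability set?}
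\end{quote}
Such a set may be totally disconnected, and the convergence in the density theorem may be arbitrarily slow on it. Dor\'e and Maleva observed that the answer is positive for sets of the form $P_1\times\R^{d-1}$, and Dymond \cite[Theorem~4.1]{Dy} proved it for products $P_1\times\dots\times P_d$ of subsets of the line. To our knowledge the general case has remained open.

We show that the answer is positive for all measurable sets, and that the subset can be chosen compact and of Minkowski dimension one (Corollary~\ref{cor:main}). Moreover, it can always be cut out by a translate of one explicit set. Our main result, Theorem~\ref{thm:main}, gives a compact set $S$ of Minkowski dimension one with the following property.
\begin{quote}
\emph{For every measurable $P\subseteq\R^d$ and almost every $z\in P$, the set $P\cap(z+S)$ contains a compact universal differentiability set.}
\end{quote}
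The set $S$ does not depend on $P$, and the exceptional set of points $z$ does not depend on the Lipschitz function. The theorem also covers maps into $\R^m$ for every $m<d$. In particular, every measurable set of positive measure has a compact null subset in which any $d-1$ Lipschitz functions have a common point of differentiability.

Let us describe the proof for $m=1$. Since $P$ may contain no segments, we replace the requirement that segments lie in the set by a condition on averages. We look for a lower semicontinuous function $\Lambda$, equal to $1$ off the set, with the following property. Near any point $x$ with $\Lambda(x)<1$, at all small scales and in approximately any position, there is a segment on which the mean of $\Lambda$ is at most $\Lambda(x)+o(1)$. We call such a function a barrier. Used as a penalty in a variational argument, a barrier yields points of differentiability in $\{\Lambda<1\}$.

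Our barrier is built from three terms. The first keeps us in $S$. It measures how many changes of segment are needed to reach a point, a change at a small scale being cheap. The second comes from the density theorem and keeps us in $P-z$. Its means are controlled over balls, but not over the segments of $S$, which were chosen with no knowledge of $P$. To compare the two kinds of mean, we arrange the segments in packets containing many nearby positions and directions. A Fourier estimate shows that the error made on a packet is very small in $L^2(dz)$. There are too many packets for this error to be small on all of them at once, so the third term keeps us away from those on which it is large.

Several ideas are borrowed. The variational scheme, with a quadratic functional of the derivative and a penalty for irregularity controlled by a maximal function, is that of Lindenstrauss, Preiss and Ti\v ser \cite{LPT}, in the finite-dimensional form developed by Preiss and Speight \cite{PS}. The use of a singular doubling measure is from \cite{PS}, and logarithmic deformations for planar targets appear in \cite{LPT}. The first term of the barrier is a version of the nested compact sets of \cite{DM1,DM2}, and its size is estimated in the spirit of \cite{DyM}. The second is the classical Lusin--Menchoff construction. We prove everything that we need from these sources. The new ingredients are the averaged criterion, the packets and the third term.

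\bigskip
\noindent\textbf{Structure of the paper}
\medskip

Section~\ref{sec:2} shows that a barrier produces points of differentiability. In Section~\ref{sec:3} we define $S$ and estimate its dimension. In Section~\ref{sec:4} we build a barrier inside $S\cap(P-z)$ and deduce the main result.

\section{Differentiability}\label{sec:2}

Fix integers $1\le m<d$. Put $\eps=0$ if $m\le2$, and fix any $\eps\in(0,1)$ if $m\ge3$. The letter $C$ denotes constants depending only on $d$, $m$ and $\eps$. Vectors and matrices carry the Euclidean norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. We write $p=(p',p'')\in\R^m\times\R^{d-m}$ and identify $\R^m$ with $\R^m\times\{0\}$. A \emph{slope} is a $(d-m)\times m$ matrix $H$, and its shear is
\[
L_Hp=(p',p''+Hp').
\]
If $|H|\le1$, then $L_H$ is $2$-Lipschitz.

We define a measure $\tau$ on $\R^{d-m}$. If $m\le2$, it is the unit mass at $0$. If $m\ge3$, choose $\alpha\in(0,1/3)$ so small that
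\begin{equation}\label{eq:entropy}
(d-m)\bigl(-2\alpha\log\alpha-(1-2\alpha)\log(1-2\alpha)\bigr)<\eps\log3.
\end{equation}
Take the probability measure on $[0,1)$ under which the ternary digits are independent and equal $0,1,2$ with probabilities $\alpha,1-2\alpha,\alpha$, and extend it periodically to $\R$. The masses of two adjacent triadic intervals of equal length have ratio at most $1/\alpha$, so this measure is doubling. Let $\tau$ be the product of $d-m$ copies of it.

In both cases, let $\mu$ be the product of Lebesgue measure on $\R^m$ with $\tau$, and let $V$ be its support. Thus $V=\R^m$ if $m\le2$, and $V=\R^d$ otherwise. The measure $\mu$ is doubling on $V$ and invariant under translations by $\R^m$. The cube $I=[0,1)^d$ has $\mu(I)=1$, and
\[
\beta(b):=\mu\{p\in I: V\cap B(p,2b)\not\subseteq I\}\to0\quad\text{as }b\to0.
\]

\begin{definition}
The \emph{cell} $\nu_{y,n,H}$ with base point $y\in\R^d$, level $n$ and slope $H$ is the image of the probability measure $\mu|_I$ under $p\mapsto y+3^{-n}L_Hp$.
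\end{definition}

For $m=1$ a cell is normalised length on a segment.

\begin{definition}\label{def:barrier}
A \emph{barrier} is a lower semicontinuous function $\Lambda:\R^d\to[0,1]$ such that $\{\Lambda<1\}$ is non-empty and bounded, and the following holds. Whenever $\Lambda(x)<1$, $v\in\R^d$, $|H|<1$ and $\eta>0$, there is for every sufficiently large $n$ a cell $\nu=\nu_{y,n,\tilde H}$ with
\[
|3^n(y-x)-v|<\eta,\qquad|\tilde H-H|<\eta,\qquad\int\Lambda\,d\nu<\Lambda(x)+\eta.
\]
\end{definition}

\begin{theorem}\label{thm:crit}
Let $\Lambda$ be a barrier and let $E$ be the closure of $\{\Lambda<1\}$. Then $E$ is compact and has Hausdorff dimension at least $m$. For every Lipschitz map $f:\R^d\to\R^m$, the points of $E$ at which $f$ is differentiable are dense in $E$.
\end{theorem}

We need some notation and one lemma. For a Lipschitz map $F:\R^d\to\R^k$, let $\partial_HF(x)$ be the derivative at $0$ of the map $u\mapsto F(x+L_Hu)$ on $\R^m$, if it exists. For a $k\times m$ matrix $A$ and a set of scales $\Sigma\subseteq(0,\infty)$, put
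\[
D_F(x,H,A;\Sigma)=\sup_{\substack{w\in V,\ u\in\R^m\\|w|+|u|\in\Sigma}}
\frac{|F(x+L_H(w+u))-F(x+L_Hw)-Au|}{|w|+|u|},
\]
with $\sup\varnothing=0$. We omit $\Sigma$ if it is $(0,\infty)$. This quantity is lower semicontinuous in $x$. If $\Lip F\le1/2$, the triangle inequality gives
\begin{equation}\label{eq:pert}
|D_F(x,H,A;\Sigma)-D_F(\tilde x,\tilde H,\tilde A;\Sigma)|
\le|H-\tilde H|+|A-\tilde A|+\frac{|x-\tilde x|}{\inf\Sigma},
\end{equation}
where the last term is omitted if $x=\tilde x$.

The triple $(x,H,A)$ is \emph{regular} for $F$ if $D_F(x,H,A;(0,\rho])\to0$ as $\rho\to0$. In that case $A=\partial_HF(x)$. If $m\le2$, the triple $(x,H,\partial_HF(x))$ is regular whenever $\partial_HF(x)$ exists. For any $m$, it is regular whenever $F$ is differentiable at $x$.

For $F$ defined only on $V$ and $p\in V$, we abbreviate $\partial F=\partial_0F$ and $D_F(p;\Sigma)=D_F(p,0,0;\Sigma)$. By Rademacher's and Fubini's theorems, $\partial F$ exists $\mu$-almost everywhere. The next lemma is a variant of the estimates in \cite[Section~3]{PS}.

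\begin{lemma}\label{lem:max}
There are $C_0,q\ge1$, depending only on $d,m,\eps$, such that the following hold for every $1$-Lipschitz $F:V\to\R^k$ and all $\lambda,b>0$.
\begin{enumerate}[(i)]
\item $\mu\{p\in I:D_F(p;(0,b])>\lambda\}\le C_0\lambda^{-q}\int_I|\partial F|^2\,d\mu+\beta(b)$.
\item $\int D_F(p)^{q+1}\,d\mu(p)\le C_0\int|\partial F|^2\,d\mu$.
\item The triple $(p,0,\partial F(p))$ is regular for $\mu$-almost every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|F(p+w+u)-F(p+w)|>\lambda s$, where $s=|w|+|u|$. Then $\lambda<1$, and $|F(\tilde p+u)-F(\tilde p)|>\lambda s/2$ for all $\tilde p$ in $U=V\cap B(p+w,\lambda s/4)$. Integrating over $U$ and using the invariance of $\mu$, we get
\[
\frac{\lambda s}2\mu(U)\le|u|\int_0^1\int_{U+tu}|\partial F|\,d\mu\,dt\le s\int_{B(p,2s)}|\partial F|\,d\mu.
\]
As $\mu$ is doubling, $\mu(U)\ge C^{-1}\lambda^{q'}\mu(B(p,2s))$ for a fixed $q'>0$. By the Cauchy--Schwarz inequality, with $q=2q'+2$,
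\begin{equation}\label{eq:ball}
\frac1{\mu(B(p,2s))}\int_{B(p,2s)}|\partial F|^2\,d\mu\ge C^{-1}\lambda^q.
\end{equation}

The maximal operator of a doubling measure is of weak type $(1,1)$, and the Lebesgue differentiation theorem holds for such a measure \cite[Chapters~1 and~2]{H}. The weak type inequality for $\mathbf 1_I|\partial F|^2$ and \eqref{eq:ball} give (i). The same inequality for $|\partial F|^2$ gives
\[
\mu\{D_F>\lambda\}\le C\lambda^{-q}\int|\partial F|^2\,d\mu.
\]
Since $D_F\le1$, multiplying by $(q+1)\lambda^q$ and integrating over $(0,1)$ gives (ii). Finally, if $p$ is a Lebesgue point of the bounded function $\partial F$, then \eqref{eq:ball} for the map $a\mapsto\frac12(F(a)-\partial F(p)a')$ shows that $(p,0,\partial F(p))$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The set $E$ is closed and bounded. Some cell gives positive measure to $\{\Lambda<1\}$. By Fubini's theorem, $E$ therefore meets some $m$-plane in a set of positive $m$-dimensional measure.

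If $\Lambda(x_0)<1$ and $\rho>0$, then $\min\{1,\Lambda+\rho^{-1}|\cdot-x_0|\}$ is also a barrier. It is less than $1$ only in $\{\Lambda<1\}\cap B(x_0,\rho)$. It therefore suffices to find one point of differentiability of $f$ in $\{\Lambda<1\}$.

\medskip\noindent\emph{Step 1: the choice of the point.}
Fix $x_0$ with $\Lambda(x_0)<1$ and put $\gamma=(1-\Lambda(x_0))/8$. After multiplying $f$ by a small positive number, we may assume that $\Lip f\le1/4$ and that every derivative $A=\partial_Hf(x)$ with $|H|\le1$ satisfies
\[
|A|\le1/4,\qquad\bigl|2\tr A+|A|^2\bigr|\le\gamma.
\]
Let $\mathcal X$ be the set of regular triples $(x,H,A)$ for $f$ with $|H|\le1$. Lemma~\ref{lem:max}(iii), applied to $p\mapsto3^nf(y+3^{-n}L_Hp)$, shows that
\begin{equation}\label{eq:ae}
(x,H,\partial_Hf(x))\in\mathcal X\quad\text{for $\nu_{y,n,H}$-almost every $x$, if }|H|\le1.
\end{equation}
Define the upper semicontinuous function
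\[
\Phi_0(x,H,A)=2\tr A+|A|^2-|H|^2-\Lambda(x).
\]
By Definition~\ref{def:barrier} at $x_0$ with $H=0$, and by \eqref{eq:ae}, we have $\sup_{\mathcal X}\Phi_0>-1+5\gamma$.

Let $\kappa\in(0,1/2)$ be a small constant depending only on $d,m,\eps$. The finitely many conditions on it will appear below, and the constants $C$ do not depend on it. For $i\ge1$ put
\[
t_i=2^{-i},\qquad c_i=\kappa t_i^{q+1},\qquad\delta_i=\gamma c_it_i^2/128.
\]
We use an iteration of Borwein--Preiss type \cite{BP}. Given $\Phi_{i-1}$, write $\Phi_{i-1}^*=\sup_{\mathcal X}\Phi_{i-1}$, and choose $\xi_i=(x_i,H_i,A_i)\in\mathcal X$ with $\Phi_{i-1}(\xi_i)>\Phi_{i-1}^*-\delta_i$. Choose $\rho_i>0$ with $D_f(x_i,H_i,A_i;(0,\rho_i])\le t_i$. Put $\Phi_i=\Phi_{i-1}-\Psi_i$, where
\begin{align*}
\Psi_i(x,H,A)&=c_i\bigl(|H-H_i|^2+|A-A_i|^2+R_i(x)\bigr),\\
R_i(x)&=\min\bigl\{1,\bigl(D_f(x,H_i,A_i;(0,\rho_i])-t_i\bigr)_+\bigr\}.
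\end{align*}
Each $\Psi_i$ is non-negative, lower semicontinuous and zero at $\xi_i$. Hence $\Phi_{i-1}^*-\delta_i<\Phi_i^*\le\Phi_{i-1}^*$. For $j>i$ we obtain
\[
\Phi_{i-1}^*-\Psi_i(\xi_j)\ge\Phi_{j-1}(\xi_j)>\Phi_{j-1}^*-\delta_j>\Phi_{i-1}^*-2\delta_i,
\]
so $\Psi_i(\xi_j)<2\delta_i$. Also $\Phi_0(\xi_j)>\Phi_0^*-\gamma$, which gives $\Lambda(x_j)+|H_j|^2<1-3\gamma$. In particular, the sequence $(\xi_j)$ is bounded.

From now on, $\xi=(x,H,A)$ denotes a fixed accumulation point of this sequence. By lower semicontinuity, $\Lambda(x)<1$, $|H|<1$ and $\Psi_i(\xi)\le2\delta_i$. The last inequality implies
\begin{equation}\label{eq:close}
|H-H_i|\le t_i/8,\quad|A-A_i|\le t_i/8,\quad D_f(x,H_i,A_i;(0,\rho_i])\le2t_i.
\end{equation}
By \eqref{eq:pert}, $D_f(x,H,A;(0,\rho_i])\le3t_i$ for all $i$, so $\xi\in\mathcal X$. By upper semicontinuity, $\Phi_i(\xi)\ge\lim_j\Phi_j^*$ for all $i$. Thus $\xi$ maximises $\Phi_0-\sum_i\Psi_i$ on $\mathcal X$.

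Expand the quadratic terms around $\xi$, and note that $\sum_ic_i\le1/2$. For all $(\tilde x,\tilde H,\tilde A)\in\mathcal X$ we obtain
\begin{multline}\label{eq:max}
\langle B,\tilde A-A\rangle+\tfrac12|\tilde A-A|^2\le\langle G,\tilde H-H\rangle+2|\tilde H-H|^2\\
+\Lambda(\tilde x)-\Lambda(x)+\sum_ic_i\bigl(R_i(\tilde x)-R_i(x)\bigr),
\end{multline}
where
\[
B=2(\mathrm{Id}+A)-2\sum_ic_i(A-A_i),\qquad G=2H+2\sum_ic_i(H-H_i).
\]
The matrix $B$ is invertible, since $|B-2\,\mathrm{Id}|<1$.

\medskip\noindent\emph{Step 2: an inequality for blow-ups.}
Put $f_n(p)=3^n(f(x+3^{-n}p)-f(x))$, and let $g$ be a locally uniform limit of a subsequence of $(f_n)$. We claim that every triple $(p,H',A')$ which is regular for $g$ and has $|H'|<1$ satisfies
\begin{multline}\label{eq:blow}
\langle B,A'-A\rangle+\tfrac14|A'-A|^2\\
\le\langle G,H'-H\rangle+3|H'-H|^2+C\kappa\,D_g(p,H,A)^{q+1}.
\end{multline}

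Let $j$ be a large integer and put $r=3^{-j}$. Apply Definition~\ref{def:barrier} with $v=3^jp$ and slope $H'$. We find $n$ such that $|f_n-g|\le r^2$ on $B(0,3j)$, together with a cell $\nu=\nu_{y,n+j,\tilde H}$ such that $|\tilde H|<1$ and
\[
|3^n(y-x)-p|\le r^2,\qquad|\tilde H-H'|\le r,\qquad\int\Lambda\,d\nu\le\Lambda(x)+r.
\]
Write $X(a)=y+3^{-n-j}L_{\tilde H}a$. In the rest of this step, $O$ and $o$ refer to $j\to\infty$ and are uniform in $a\in V\cap[0,1]^d$. For $w\in V$ with $|w|\le j$ we have
\begin{equation}\label{eq:approx}
3^n\bigl(f(X(a)+3^{-n}L_{H'}w)-f(x)\bigr)=g\bigl(p+L_{H'}(ra+w)\bigr)+O(r^2).
\end{equation}
Put
\[
\bar A=\int\partial_{\tilde H}f\,d\nu,\qquad W=\int|\partial_{\tilde H}f-A|^2\,d\nu\ge|\bar A-A|^2.
\]
The $k$th column of $\bar A$ is a mean of the vectors $3^{n+j}(f(X(a+e_k))-f(X(a)))$ over the face $a_k=0$ of $I$. By \eqref{eq:approx} with $w=0$ and the regularity of $(p,H',A')$, we have $\bar A\to A'$.

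Next we estimate the penalties $R_i$. Put $\Delta=D_g(p,H,A)+2|H'-H|$. Fix $b\in(0,1)$ and an index $i$ with $t_i>2\Delta$. We consider three ranges of scales.

First let $\Sigma_1=(0,br3^{-n}]$. Apply Lemma~\ref{lem:max}(i) to the $1$-Lipschitz map $a\mapsto3^{n+j}f(X(a))-Aa'$. It gives $D_f(X(a),\tilde H,A;\Sigma_1)\le t_i/4$ for all $a\in V\cap I$ outside a set of $\mu$-measure at most
\begin{equation}\label{eq:exc}
C_0(4/t_i)^qW+\beta(b).
\end{equation}
For these $a$ and large $j$, \eqref{eq:pert} and \eqref{eq:close} give $D_f(X(a),H_i,A_i;\Sigma_1)\le t_i$.

Next let $\Sigma_2=[br3^{-n},j3^{-n}]$. By \eqref{eq:approx}, each quotient in the definition of $D_f(X(a),H',A;\Sigma_2)$ differs by $O(r/b)$ from
\[
s^{-1}\bigl|g(p+L_{H'}(ra+w+u))-g(p+L_{H'}(ra+w))-Au\bigr|,
\]
for some $w,u$ with $s=|w|+|u|\in[br,j]$. If $s\ge\sqrt r$, this is at most
\[
D_g(p,H',A)(1+\sqrt d\,r/s)=D_g(p,H',A)+o(1).
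\]
If $s\le\sqrt r$, regularity bounds it by the operator norm of $A'-A$ plus $o(1)(1+\sqrt d/b)$, and this operator norm is at most $D_g(p,H',A)$. Using \eqref{eq:pert} and \eqref{eq:close} again, we find that for large $j$
\[
D_f(X(a),H_i,A_i;\Sigma_2)\le\Delta+t_i/4+o(1)\le t_i.
\]

Finally let $\Sigma_3=(0,\rho_i]\cap[j3^{-n},\infty)$. Since $|X(a)-x|=O(3^{-n})$, \eqref{eq:pert} gives
\[
D_f(X(a),H_i,A_i;\Sigma_3)\le D_f(x,H_i,A_i;\Sigma_3)+O(1/j).
\]

Together, these estimates show that $R_i(X(a))\le R_i(x)+o(1)$ outside a set of measure at most \eqref{eq:exc}. Recall that $0\le R_i\le1$, and require $4^qC_0\kappa\le1/4$. Summing over $i$ and using dominated convergence, we obtain
\[
\sum_ic_i\int(R_i-R_i(x))\,d\nu\le\tfrac14W+\beta(b)+\sum_{t_i\le2\Delta}c_i+o(1).
\]
Since $|H'-H|\le2$,
\[
\sum_{t_i\le2\Delta}c_i\le2\kappa(2\Delta)^{q+1}\le C\kappa\bigl(D_g(p,H,A)^{q+1}+|H'-H|^2\bigr),
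\]
and we require $C\kappa\le1$. By \eqref{eq:ae}, we may integrate \eqref{eq:max} over the triples $(\tilde x,\tilde H,\partial_{\tilde H}f(\tilde x))$ with respect to $d\nu(\tilde x)$. Absorb the term $W/4$ on the left and use $W\ge|\bar A-A|^2$. Letting $j\to\infty$ and then $b\to0$ proves \eqref{eq:blow}.

\medskip\noindent\emph{Step 3: invariance of blow-ups.}
We show that
\begin{equation}\label{eq:inv}
g(p+L_Hu)=g(p)+Au\qquad(p\in\R^d,\ u\in\R^m).
\end{equation}
The regularity of $\xi$ gives this for $p\in L_HV$, which settles the case $m\ge3$.

Suppose that $m\le2$, and fix $v\in\R^{d-m}$ and $R>0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $T$, the map
\[
\psi(u)=\chi(T^{-1}\log|u|)\,v,\qquad\psi(0)=v,
\]
is smooth and compactly supported on $\R^m$, and equals $v$ on $B(0,R)$. Since $m\le2$, both $\sup|\partial\psi|$ and $\int|\partial\psi|^2$ tend to $0$ as $T\to\infty$. Take $T$ so large that $\sup|\partial\psi|<1-|H|$, and put
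\[
\Gamma(u)=L_Hu+(0,\psi(u)),\qquad\phi(u)=g(\Gamma(u))-Au.
\]
The map $\phi$ is $1$-Lipschitz. It has compact support, because $g(L_Hu)=Au$. At every point $u$ at which $\phi$ is differentiable, the triple
\[
\bigl(\Gamma(u),\ H+\partial\psi(u),\ A+\partial\phi(u)\bigr)
\]
is regular for $g$. For $w\in\R^m$, the points $\Gamma(u)+L_Hw$ and $\Gamma(u+w)$ are at distance $|\psi(u+w)-\psi(u)|\le D_\psi(u)|w|$. Hence
\[
D_g(\Gamma(u),H,A)\le D_\phi(u)+D_\psi(u).
\]

Apply \eqref{eq:blow} to these triples and integrate over $\R^m$. The linear terms vanish, as $\int\partial\phi=0$ and $\int\partial\psi=0$. Lemma~\ref{lem:max}(ii) then gives
\[
\tfrac14\int|\partial\phi|^2\le3\int|\partial\psi|^2+C\kappa\int\bigl(|\partial\phi|^2+|\partial\psi|^2\bigr).
\]
Our last requirement on $\kappa$ is that $C\kappa\le1/8$ here. Thus $\int|\partial\phi|^2\le25\int|\partial\psi|^2$, which tends to $0$ as $T\to\infty$. On $B(0,R)$, however, $\phi(u)=g(L_Hu+(0,v))-Au$ does not depend on $T$. This map is therefore constant on $B(0,R)$. Since $R$ and $v$ were arbitrary, \eqref{eq:inv} follows.

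\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:inv}, $D_g(p,H,A)=0$ for every $p$. Let $g$ be differentiable at $p$, and let $N$ be the restriction of $g'(p)$ to $\{0\}\times\R^{d-m}$. For every slope $Z$, the triple $(p,H+Z,A+NZ)$ is regular for $g$. For small $Z$, \eqref{eq:blow} gives
\[
\langle B,NZ\rangle\le\langle G,Z\rangle+3|Z|^2.
\]
Hence $N^{\mathsf T}B=G$, and this determines $N$ because $B$ is invertible.

By Rademacher's theorem, $g$ is thus the linear map $L_Hu+(0,v)\mapsto Au+(GB^{-1})^{\mathsf T}v$. This map does not depend on the subsequence. By the Arzel\`a--Ascoli theorem, the whole sequence $(f_n)$ converges to it locally uniformly, which means that $f$ is differentiable at $x$.
\end{proof}

\section{The Set}\label{sec:3}

We now construct $S$. It depends only on $d$, $m$ and $\eps$. For $n\ge1$ put
\[
J_n=\lceil n^{1/4}\rceil,\qquad M_n=3^{\lceil\sqrt n\rceil}.
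\]

\begin{definition}\label{def:packet}
A \emph{packet} of level $n$ is a pair $\pi=(Q,\mathcal H)$. Here $Q$ is a cube $3^{-n}J_n^{-1}(k+I)$ with $k\in\mathbb Z^d$, and $\mathcal H$ is one of the half-open cubes of side $1/J_n$ that partition the set of slopes with entries in $[-1,1)$. We write $y_\pi=3^{-n}J_n^{-1}k$.

Divide each of $Q$ and $\mathcal H$ into half-open cubes whose sides are $M_n$ times shorter, and let $Q^*$ and $\mathcal H^*$ be the sets of their lower corners. The \emph{grid cells} of $\pi$ are the cells $\nu_{y,n,H}$ with $y\in Q^*$ and $H\in\mathcal H^*$.
\end{definition}

If $m\ge3$, a cell has full-dimensional support, so we retain only the part that carries most of its mass. Let $I_l(w)$ be the half-open triadic cube of side $3^{-l}$ containing $w\in\R^{d-m}$, and put
\[
K_n=\bigl\{w\in[0,1)^{d-m}:\tau(I_l(w))\ge3^{-\eps l}/J_n\text{ for all }l\ge0\bigr\}.
\]
If $m\le2$, then $K_n=\{0\}$. If $m\ge3$, the strong law of large numbers and \eqref{eq:entropy} show that $\inf_l3^{\eps l}\tau(I_l(w))>0$ for $\tau$-almost every $w$. In both cases $\tau(K_n)\to1$.

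The \emph{core} of a grid cell $\nu_{y,n,H}$ is the set
\[
y+3^{-n}L_H\bigl([0,1]^m\times K_n\bigr).
\]
It carries mass at least $\tau(K_n)$ and lies within $C3^{-n}$ of $y$. The set $K_n$ meets at most $J_n3^{\eps l}$ triadic cubes of side $3^{-l}$. Hence, for $n'\ge n$,
\begin{equation}\label{eq:core}
N_{3^{-n'}}(\text{core of }\nu_{y,n,H})\le CJ_n3^{(m+\eps)(n'-n)}.
\end{equation}

\begin{definition}\label{def:set}
A \emph{chain} is a finite sequence $\nu_1,\dots,\nu_l$ of grid cells, of levels $n_1,\dots,n_l$ in any order, such that the base point of $\nu_i$ is at distance less than $J_{n_i}3^{-n_i}$ from the core of $\nu_{i-1}$. Here $\nu_0$ is a formal initial term with level $0$ and core $\{0\}$, and $l=0$ is allowed. The \emph{cost} of the chain is $\sum_{i=1}^l1/J_{n_i}$, and its \emph{end} is the core of $\nu_l$.

For $a\in[0,1]$, let $S_a$ be the closure of the union of the ends of all chains of cost at most $a$. Put
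\[
S=S_1,\qquad\Lambda_S(x)=\inf\bigl(\{a:x\in S_a\}\cup\{1\}\bigr).
\]
\end{definition}

The sets $S_a$ are closed and increase with $a$, so $\Lambda_S$ is lower semicontinuous. Also $\Lambda_S(0)=0$, and $\Lambda_S=1$ outside $S$.

\begin{lemma}\label{lem:S}
Let $\Lambda_S(x)<1$. Let $\nu_n$ be grid cells of level $n$ whose base points $y_n$ satisfy $\sup_n3^n|y_n-x|<\infty$. Then $\limsup_n\int\Lambda_S\,d\nu_n\le\Lambda_S(x)$.
\end{lemma}

\begin{proof}
Let $\Lambda_S(x)<a<1$, so that $x\in S_a$. For large $n$ we have $|y_n-x|<J_n3^{-n}$ and $a+1/J_n\le1$. The cell $\nu_n$ can then be appended to a chain of cost at most $a$ whose end comes close enough to $x$. So $\Lambda_S\le a+1/J_n$ on the core of $\nu_n$, and the mass of this core tends to $1$.
\end{proof}

\begin{lemma}\label{lem:dim}
The set $S$ is compact and has upper Minkowski dimension at most $m+\eps$. If $m\le2$, its Hausdorff and Minkowski dimensions are both $m$.
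\end{lemma}

\begin{proof}
Consider a chain of cost at most $1$. It has at most $J_n$ cells of level at most $n$. Each point of the core of $\nu_i$ is within $CJ_{n_i}3^{-n_i}$ of the core of $\nu_{i-1}$. So if $\nu_{i+1},\dots,\nu_k$ all have level greater than $n\ge1$, each point of the core of $\nu_k$ lies within
\begin{equation}\label{eq:run}
C\sum_{n'>n}J_{n'}^23^{-n'}\le CJ_n^23^{-n}
\end{equation}
of the core of $\nu_i$.

Fix $N\ge1$ and write $J=J_N$. Keep those terms of the chain whose level is at most $N$ and does not exceed the level of any later term. The initial term is kept. Relabel the kept terms as $\nu_0,\dots,\nu_l$. Then $l\le J$, and their levels satisfy $0=n_0<n_1\le\dots\le n_l\le N$.

All cells deleted between $\nu_{i-1}$ and $\nu_i$ have level greater than $n_i$. Indeed, otherwise the last of them with level at most $n_i$ would have been kept. Likewise, all cells deleted after $\nu_l$ have level greater than $N$. By \eqref{eq:run}, the base point of $\nu_i$ is within $CJ^23^{-n_i}$ of the core of $\nu_{i-1}$. Also, the end of the original chain is within $CJ^23^{-N}$ of the core of $\nu_l$.

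There are at most $(N+1)^J$ possible sequences of levels. Fix one of them. At most $M_N^C$ grid cells of level $n_i$ have their base point in a given ball of radius $CJ^23^{-n_i}$. By \eqref{eq:core}, once $\nu_{i-1}$ is known there are at most $M_N^C3^{(m+\eps)(n_i-n_{i-1})}$ choices for $\nu_i$. Once $\nu_l$ is known, $M_N^C3^{(m+\eps)(N-n_l)}$ balls of radius $3^{-N}$ cover all possible ends. Multiplying these bounds gives
\[
N_{3^{-N}}(S)\le(N+1)^JM_N^{C(J+1)}3^{(m+\eps)N}\le3^{(m+\eps)N+CN^{3/4}}.
\]
Thus the closed set $S$ is bounded and has upper Minkowski dimension at most $m+\eps$. If $m\le2$, then $\eps=0$ and $S$ contains a core, which is an $m$-dimensional parallelepiped.
\end{proof}

\section{Main Result}\label{sec:4}

We now bring in the measurable set $P$. Three lemmas provide the two remaining terms of the barrier. The first is a classical consequence of the Lusin--Menchoff property of the density topology (see \cite{LMZ}), and we include its short proof. For a measurable set $X$, let $X^\circ$ be the set of points of $X$ at which $X$ has Lebesgue density one. By the density theorem, $X\setminus X^\circ$ is null.

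\begin{lemma}\label{lem:density}
Let $P\subseteq\R^d$ be measurable and let $F\subseteq P^\circ$ be non-empty and compact. There is a lower semicontinuous function $\theta:\R^d\to[0,1]$ which vanishes on $F$, equals $1$ outside a compact subset of $P$, and satisfies
\begin{equation}\label{eq:density}
\lim_{r\to0}r^{-d}\int_{B(x,r)}(\theta(y)-\theta(x))_+\,dy=0\qquad\text{for every }x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
We first show that if $K\subseteq X^\circ$ is non-empty and compact, then there is a compact $K'\subseteq X^\circ$ with $K\subseteq(K')^\circ$. For $j\ge0$, choose a compact subset of
\[
X^\circ\cap\{2^{-j-1}<\dist(\cdot,K)\le2^{-j}\}
\]
that omits measure at most $2^{-j(d+1)}$. Let $K'$ be the union of these sets and $K$. It is compact. For $x\in K$ and $r<1$, the set $B(x,r)\cap X\setminus K'$ has measure at most $Cr^{d+1}$. Hence $x\in(K')^\circ$.

By repeated use of this fact, we obtain compact sets $F_a\subseteq P$, indexed by the dyadic rationals $a\in[0,1]$, with $F_0=F$ and $F_a\subseteq F_b^\circ$ for $a<b$. Put $\theta(x)=\inf(\{a:x\in F_a\}\cup\{1\})$. This function is lower semicontinuous, vanishes on $F$ and equals $1$ outside $F_1$. If $\theta(x)<b\le1$ with $b$ dyadic, then $x$ is a density point of $F_b$, on which $\theta\le b$. This gives \eqref{eq:density}.
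\end{proof}

Fix such a function $\theta$. For a packet $\pi=(Q,\mathcal H)$ of level $n$, let $\sigma_\pi$ be the mean of its grid cells. Let $\bar\sigma_\pi$ be the corresponding mean when the base point is distributed uniformly over $Q$ instead of $Q^*$. Thus
\[
\sigma_\pi=\omega_{Q^*}*\varrho_\pi,\qquad\bar\sigma_\pi=\omega_Q*\varrho_\pi,\qquad
\varrho_\pi=\frac1{\#\mathcal H^*}\sum_{H\in\mathcal H^*}\nu_{0,n,H},
\]
where $\omega_X$ is the uniform probability measure on $X$. Define the discrepancy
\[
\Delta_\pi(z)=\Bigl|\int\theta(z+y)\,d(\sigma_\pi-\bar\sigma_\pi)(y)\Bigr|.
\]

\begin{lemma}\label{lem:fourier}
Every packet $\pi$ of level $n$ satisfies
\[
\|\Delta_\pi\|_{L^2(\R^d)}\le CJ_nM_n^{-1/3}\|1-\theta\|_{L^2(\R^d)}.
\]
\end{lemma}

\begin{proof}
Write $J=J_n$ and $M=M_n$. We may replace $\theta$ by $1-\theta$ in the definition of $\Delta_\pi$. By Plancherel's theorem, it suffices to bound the Fourier transform of $\sigma_\pi-\bar\sigma_\pi$ by $CJM^{-1/3}$.

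The measure $\omega_Q$ is the convolution of $\omega_{Q^*}$ with the uniform measure on $3^{-n}(JM)^{-1}I$. At the frequency $3^n\zeta$, the transform is therefore bounded by
\begin{equation}\label{eq:mult}
\min\{2,C|\zeta|/M\}\,|\widehat{\varrho_\pi}(3^n\zeta)|.
\end{equation}
This is at most $CM^{-1/3}$ if $|\zeta|\le M^{2/3}$. Suppose that $|\zeta|>M^{2/3}$. Integrating in the $k$th variable, where $1\le k\le m$, gives
\[
|\widehat{\nu_{0,n,H}}(3^n\zeta)|\le\min\Bigl\{1,\frac2{|\zeta'_k+\langle\zeta'',He_k\rangle|}\Bigr\}.
\]

If $|\zeta''|\le|\zeta|/(4d)$, then for some $k$ the denominator is at least $|\zeta|/(2\sqrt d)$ for all $H\in\mathcal H^*$. Hence $|\widehat{\varrho_\pi}(3^n\zeta)|\le C/|\zeta|$.

Otherwise $|\zeta''_i|\ge|\zeta|/C$ for some $i$. Take $k=1$, and fix all entries of $H$ except $H_{i1}$. Then $\zeta'_1+\langle\zeta'',He_1\rangle$ runs through an arithmetic progression with $M$ terms and step at least $|\zeta|/(CJM)$. The proportion of its terms with modulus at most $|\zeta|^{1/2}$ is at most $1/M+CJ|\zeta|^{-1/2}$. Hence
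\[
|\widehat{\varrho_\pi}(3^n\zeta)|\le1/M+CJ|\zeta|^{-1/2}.
\]
In both cases \eqref{eq:mult} is at most $CJM^{-1/3}$.
\end{proof}

The next lemma allows $S$ to be independent of $P$. It gives a function which is less than $1$ only at points where the nearby discrepancies tend to zero, and which itself has the required property of means.

\begin{lemma}\label{lem:third}
For almost every $z\in\R^d$ there is a lower semicontinuous function $\Lambda_z:\R^d\to[0,1]$ with $\Lambda_z(0)\le1/2$ and the following property. If $\Lambda_z(x)<1$, and $\pi_n$ are packets of level $n$ with $\sup_n3^n|y_{\pi_n}-x|<\infty$, then
\[
\Delta_{\pi_n}(z)\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\int\Lambda_z\,d\sigma_{\pi_n}\le\Lambda_z(x).
\]
\end{lemma}

\begin{proof}
For a packet $\pi$ of level $n$, put $w_\pi(y)=(1+3^n|y-y_\pi|)^{-d-1}$. For all $x,y\in\R^d$,
\begin{equation}\label{eq:w}
w_\pi(y)\le(1+3^n|y-x|)^{d+1}w_\pi(x),\qquad\sum_{\pi\text{ of level }n}w_\pi(y)\le CJ_n^{d^2}.
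\end{equation}
For $z,y\in\R^d$ and $t\in[0,1]$, define
\[
Y(y,t)=\sum w_{\varpi_1}(y)\Bigl(\prod_{i=1}^{l-1}\int w_{\varpi_{i+1}}\,d\sigma_{\varpi_i}\Bigr)\Delta_{\varpi_l}(z).
\]
The sum is over all $l\ge1$ and all sequences of packets $\varpi_1,\dots,\varpi_l$ whose levels satisfy
\[
n_1<\dots<n_l,\qquad\sum_{i=1}^l1/J_{n_i}<t.
\]
Let $Y_k(y,t)$ be the part of the sum with $n_1=k$. For fixed $z$, the function $Y$ is lower semicontinuous in $(y,t)$, each $Y_k$ is non-decreasing in $t$, and $Y(y,0)=0$.

If $n_l=N$, then $l\le J_N$, so there are at most $N^{J_N}$ sequences of levels ending at $N$. By Minkowski's inequality, \eqref{eq:w} and Lemma~\ref{lem:fourier},
\[
\|Y(0,1)\|_{L^2(dz)}\le C\|1-\theta\|_2\sum_{N\ge1}\bigl(CNJ_N^{d^2}\bigr)^{J_N}J_NM_N^{-1/3}.
\]
The series converges, because its $N$th term is at most $3^{CN^{1/4}\log(N+1)-\sqrt N/3}$. Hence $Y(0,1)<\infty$ for almost every $z$. Fix such a $z$, choose $c>0$ with $cY(0,1)\le1/2$, and put
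\[
\Lambda_z(y)=\min_{0\le a\le1}\bigl(a+cY(y,1-a)\bigr).
\]
By lower semicontinuity and compactness, the minimum is attained and $\Lambda_z$ is lower semicontinuous. The choices $a=1$ and $a=0$ give $\Lambda_z\le1$ and $\Lambda_z(0)\le1/2$.

Let $x$ and $\pi_n$ be as in the statement. Let $a<1$ attain the minimum at $x$, and put $t=1-a$. Then $\sum_kY_k(x,t)<\infty$. Take $n$ so large that $t_n:=t-1/J_n>0$. The terms of $Y_n(x,t)$ with $\varpi_1=\pi_n$ add up to
\[
w_{\pi_n}(x)\Bigl(\Delta_{\pi_n}(z)+\int\sum_{k>n}Y_k(y,t_n)\,d\sigma_{\pi_n}(y)\Bigr).
\]
Now $Y_n(x,t)\to0$, while $w_{\pi_n}(x)$ is bounded away from zero. Therefore
\begin{equation}\label{eq:small}
\Delta_{\pi_n}(z)\to0,\qquad\int\sum_{k>n}Y_k(y,t_n)\,d\sigma_{\pi_n}(y)\to0.
\end{equation}

There is $R$, independent of $n$, such that $\sigma_{\pi_n}$ is supported in $B(x,R3^{-n})$. For $y$ in this ball, \eqref{eq:w} gives
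\begin{equation}\label{eq:large}
\sum_{k\le n}Y_k(y,t_n)\le\sum_{k\le n}(1+R3^{k-n})^{d+1}Y_k(x,t).
\end{equation}
The right side tends to $Y(x,t)$ by dominated convergence. Finally,
\[
\Lambda_z(y)\le a+1/J_n+cY(y,t_n).
\]
Integrating this and using \eqref{eq:small} and \eqref{eq:large}, we obtain
\[
\limsup_n\int\Lambda_z\,d\sigma_{\pi_n}\le a+cY(x,t)=\Lambda_z(x).\qedhere
\]
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $1\le m<d$. Let $\eps=0$ if $m\le2$, and let $\eps\in(0,1)$ be arbitrary if $m\ge3$. There is a compact set $S\subseteq\R^d$, of upper Minkowski dimension at most $m+\eps$, with the following property.

For every Lebesgue measurable $P\subseteq\R^d$ and almost every $z\in P$, there is a compact set $E$ with
\[
z\in E\subseteq P\cap(z+S)
\]
such that every Lipschitz map $\R^d\to\R^m$ is differentiable at the points of a dense subset of $E$. If $m\le2$, then both $S$ and $E$ have Hausdorff and Minkowski dimension $m$.
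\end{theorem}

\begin{proof}
Let $S$ be the set of Definition~\ref{def:set}. Its dimension is estimated in Lemma~\ref{lem:dim}. Up to a null set, $P$ is a countable union of compact subsets of $P^\circ$. It is thus enough to treat almost every point $z$ of one such subset $F$.

Let $\theta$ be given by Lemma~\ref{lem:density}, and let $z\in F$ satisfy the conclusion of Lemma~\ref{lem:third}. Put
\[
\Lambda(y)=\min\{1,\ \Lambda_S(y)+\theta(z+y)+\Lambda_z(y)\}.
\]
This function is lower semicontinuous and $\Lambda(0)\le1/2$. The set $\{\Lambda<1\}$ lies in a compact subset of $S\cap(P-z)$. We show that $\Lambda$ is a barrier.

Let $\Lambda(x)<1$, $v\in\R^d$, $|H|<1$ and $\eta>0$. Consider the packets $\pi=(Q,\mathcal H)$ of level $n$ such that $H\in\mathcal H$ and $Q$ meets the ball $B(x+3^{-n}v,\frac12\eta3^{-n})$. They all have the same measure $\varrho_\pi$, and the union $U$ of their cubes contains this ball. The mean of their measures $\bar\sigma_\pi$ is $\omega_U*\varrho_\pi$. It has density at most $C(3^n/\eta)^d$ with respect to Lebesgue measure. It is supported in $B(x,R3^{-n})$, with $R$ independent of $n$. By \eqref{eq:density} at the point $z+x$, one of these packets, say $\pi_n$, satisfies
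\[
\int\theta(z+y)\,d\bar\sigma_{\pi_n}(y)\le\theta(z+x)+o(1).
\]
Since $\Lambda_z(x)<1$, Lemma~\ref{lem:third} gives
\[
\int\bigl(\theta(z+y)+\Lambda_z(y)\bigr)\,d\sigma_{\pi_n}(y)\le\theta(z+x)+\Lambda_z(x)+o(1).
\]
The measure $\sigma_{\pi_n}$ is the mean of the grid cells of $\pi_n$. Hence one of these cells, $\nu_n$, satisfies the same inequality. Adding the estimate of Lemma~\ref{lem:S}, we get
\[
\int\Lambda\,d\nu_n\le\Lambda(x)+o(1).
\]
The base point of $\nu_n$ is within $(\eta/2+C/J_n)3^{-n}$ of $x+3^{-n}v$, and its slope is within $C/J_n$ of $H$. So $\nu_n$ meets the requirements of Definition~\ref{def:barrier} for all large $n$.

Let $E$ be the translate by $z$ of the closure of $\{\Lambda<1\}$. Then $z\in E\subseteq P\cap(z+S)$. The remaining assertions follow from Theorem~\ref{thm:crit}, applied to the translates of the given maps, and Lemma~\ref{lem:dim}.
\end{proof}

A bounded set of upper Minkowski dimension less than $d$ is null. The answer to Godefroy's question follows.

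\begin{corollary}\label{cor:main}
Let $d\ge2$ and let $P\subseteq\R^d$ be measurable with positive measure. Then $P$ contains a compact universal differentiability set of Minkowski dimension one. It also contains a compact $(d-1)$-universal set of Lebesgue measure zero.
\end{corollary}

\begin{remark}
The dimension one cannot be lowered \cite[Lemma~1.5]{DM2}. Nor can ``almost every $z\in P$'' be replaced by ``every $z\in P^\circ$'': take $P=(\R^d\setminus S)\cup\{0\}$ and $z=0$.

Measurability cannot be replaced by positive outer measure, at least under the continuum hypothesis. That hypothesis gives a Sierpi\'nski set, that is, an uncountable set all of whose null subsets are countable. Such a set has positive outer measure. But no countable set is a universal differentiability set, as one sees by composing a coordinate projection with a function from \cite{Z}.

We do not know whether every compact universal differentiability set of measure zero contains one of dimension one.
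\end{remark}

\end{document}
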